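\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ap}[1]{[#1]_{\mathrm{A}_p}}
\newcommand{\BMO}{\mathrm{BMO}^p_{V,U}}
\newcommand{\BMOT}{\widetilde{\mathrm{BMO}}{}^p_{V,U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[Commutators with two matrix weights]{Commutators with two matrix weights\\ via the Calder\'on--Zygmund decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Isralowitz, Pott and Treil on commutators with a matrix symbol acting between two matrix A$_p$ weighted spaces. The hard part of that theorem is a John--Nirenberg inequality, whose earlier proofs rely on matrix weighted Littlewood--Paley theory. We show that, once the symbol is applied to a fixed vector, it follows from H\"older's inequality and the classical Calder\'on--Zygmund decomposition. We also shorten the proof of the lower bound for Riesz transforms with arbitrary matrix weights.
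\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Fix $1<p<\infty$, and write $m_Qf=\fint_Qf$ for the average of $f$ over a cube $Q\subset\Rd$. For two scalar Muckenhoupt weights $u,v\in\mathrm A_p$, put $\nu=(u/v)^{1/p}$ and
\[
\|b\|_{\mathrm{BMO}_\nu}=\sup_Q\frac1{\nu(Q)}\int_Q|b-m_Qb|.
\]
Bloom \cite{B} showed that this quantity governs the boundedness of the commutator $[M_b,T]=M_bT-TM_b$ from $L^p(u)$ to $L^p(v)$ when $T$ is the Hilbert transform. Holmes, Lacey and Wick \cite{HLW} obtained the upper bound for every Calder\'on--Zygmund operator (CZO), and the lower bound for the Riesz transforms. Following the work in \cite{IKP,I}, Isralowitz, Pott and Treil \cite{IPT} carried both bounds over to two matrix weights and a matrix symbol. Our aim is to give an elementary proof of their result.

As in \cite{IPT}, a matrix weight is a measurable, a.e.\ positive definite matrix function $W$ on $\Rd$, and $\|f\|_{L^p(W)}=\|W^{1/p}f\|_{L^p}$. Scalar operators act on vector functions coordinatewise, and boundedness on a space includes being defined there. For matrix functions $F(x)$ and $K(x,y)$ we abbreviate
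\[
\|F\|_{q,Q}=\Big(\fint_Q\|F\|^q\Big)^{1/q},\qquad
\NN_Q(K)=\Big(\fint_Q\Big(\fint_Q\|K(x,y)\|^{p'}dy\Big)^{p/p'}dx\Big)^{1/p}.
\]
The weight $W$ belongs to A$_p$ (see \cite{R}) if
\[
\Ap{W}=\sup_Q\NN_Q(K_W)^p<\infty,\qquad\text{where } K_W(x,y)=W^{1/p}(x)W^{-1/p}(y).
\]
Throughout, $B$ is a locally integrable $m\times m$ matrix function. For $m\times m$ weights $U,V\in\mathrm A_p$, the matrix form of Bloom's norm is\footnote{The displayed definition in the arXiv version of \cite{IPT} carries an outer exponent $1/p$. Homogeneity in $B$ requires that it be dropped, as it is in \cite[Corollary 4.7(a)]{IPT}.}
\[
\|B\|_{\BMO}=\sup_Q\big\|(m_QV^{1/p})(B-m_QB)(m_QU^{1/p})^{-1}\big\|_{1,Q}.
\]
The two halves of the main result, \cite[Theorems 1.1 and 1.2]{IPT}, read as follows.

\begin{thm}\label{UB}
Let $T$ be a linear operator on scalar functions. Suppose that, for some nondecreasing function $\phi$,
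\begin{equation}\label{hyp}
\|T\|_{L^p(W)\to L^p(W)}\le\phi(\Ap W)\quad\text{for all $2m\times2m$ weights }W\in\mathrm A_p.
\end{equation}
Then for all $m\times m$ weights $U,V\in\mathrm A_p$,
\[
\|[M_B,T]\|_{L^p(U)\to L^p(V)}\le C\|B\|_{\BMO},
\]
where $C$ depends only on $\phi,d,m,p,\Ap U$ and $\Ap V$.
\end{thm}

Every CZO satisfies \eqref{hyp}, with $\phi(t)=Ct^{1+\frac1{p-1}-\frac1p}$, by \cite[Corollary 1.16]{CIM}. For the converse, call linear operators $T_1,\dots,T_L$ a \emph{lower bound collection} if each is bounded on $L^p(W)$ for every matrix weight $W\in\mathrm A_p$, and if there are constants $c_n$ such that
\begin{equation}\label{LBC}
\Ap W^{1/p}\le c_n\max_j\|T_j\|_{L^p(W)\to L^p(W)}\quad\text{for all $n\times n$ matrix weights }W.
\end{equation}

\begin{thm}\label{LB}
Let $T_1,\dots,T_L$ be a lower bound collection. Then for all $m\times m$ weights $U,V\in\mathrm A_p$,
\[
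\|B\|_{\BMO}\le C\max_j\|[M_B,T_j]\|_{L^p(U)\to L^p(V)},
\]
where $C$ depends only on $c_{2m},m,p,\Ap U$ and $\Ap V$.
\end{thm}

Both proofs pass through a second oscillation norm from \cite{IPT},
\[
\|B\|_{\BMOT}=\sup_Q\NN_Q(K_B),\qquad K_B(x,y)=V^{1/p}(x)\big(B(x)-B(y)\big)U^{-1/p}(y).
\]
Theorems \ref{UB} and \ref{LB} are immediate from the next two statements.

\begin{lm}\label{Int}
Under the hypotheses of Theorems \ref{UB} and \ref{LB}, respectively,
\begin{align*}
\|[M_B,T]\|_{L^p(U)\to L^p(V)}&\le\phi\Big(\big(\Ap U^{1/p}+\Ap V^{1/p}+1\big)^p\Big)\|B\|_{\BMOT},\\
\|B\|_{\BMOT}&\le c_{2m}\max_j\|[M_B,T_j]\|_{L^p(U)\to L^p(V)}.
\end{align*}
\end{lm}

\begin{thm}\label{JN}
Let $U,V\in\mathrm A_p$ be $m\times m$ weights and put $\kappa=\max\{\Ap U,\Ap V\}^{m/p}$. Then
\[
\kappa^{-2}\|B\|_{\BMO}\le\|B\|_{\BMOT}\le C_{d,m,p}\,\kappa^{2\max\{p,p'\}+4}\|B\|_{\BMO}.
\]
\end{thm}

Lemma \ref{Int} is a block matrix computation, and the difficulty lies in the second inequality of Theorem \ref{JN}. Its proof in \cite[Section 4]{IPT} combines matrix weighted Triebel--Lizorkin estimates, a Carleson embedding based on Goldberg's maximal function, the reverse H\"older inequality, a stopping time for the reducing matrices of both weights, and an extrapolation of exponents. A simplified version is given by Isralowitz, Rivera-R\'ios and S\'aez-Rivas \cite[Theorem 8]{IRS}. It follows the original in outline and still uses matrix weighted Littlewood--Paley theory. Li, Liang, Shen and Wick \cite{LLSW}, who prove the lower bound for a single nondegenerate CZO, quote the John--Nirenberg equivalence from \cite{IPT}.

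None of these tools is needed here. We apply $B$ to a vector $e$ and keep $e$ fixed on all scales, so that $U$ enters only through the scalar weight $|U^{1/p}e|^p$. On each cube $Q$ we decompose $Be$ in the norm that $V$ defines on $Q$. The good part is then estimated directly in $L^p(V)$, and the bad parts are new instances of the same problem. In particular, we never compare the averages of a matrix weight over two different cubes. The argument also gives the explicit constants above.

For completeness we also treat the Riesz transforms $R_1,\dots,R_d$ with arbitrary weights, recovering \cite[Theorem 1.6]{IPT}. Let $\NN_Q'$ denote $\NN_Q$ with the norms taken in the other order: first $L^p$ in $x$, then $L^{p'}$ in $y$.

\begin{thm}\label{Riesz}
Let $U,V$ be any $m\times m$ matrix weights. Suppose that $\|[M_B,R_\ell]f\|_{L^p(V)}\le\Gamma\|f\|_{L^p(U)}$ for all $\ell$, whenever $f$ and $Bf$ are bounded and compactly supported. Then for every cube $Q$,
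\[
\max\{\NN_Q(K_B),\NN_Q'(K_B)\}\le C_d\,m\,\Gamma .
\]
Moreover, the Riesz transforms satisfy \eqref{LBC}. Being CZOs, they therefore form a lower bound collection.
\end{thm}

We close with some attributions. Lemma \ref{Int} and its proof are due to \cite{IPT}, where the idea is traced to Gillespie, Pott, Treil and Volberg \cite{GPTV}. Iterating the Calder\'on--Zygmund decomposition is the method of John and Nirenberg \cite{JN}; for scalar weighted BMO see \cite{MW}, and for its use in Bloom's setting see \cite{LOR}. The scalar weights $|U^{1/p}e|^p$ are a standard device \cite{V,G}. What we add is the observation that these classical tools suffice in the fully matrix case (Lemma \ref{Key}). For Theorem \ref{Riesz} we use Janson's Fourier method \cite{J}, with the multiplier that \cite{IPT} chose following Liaw and Treil \cite{LT}. By writing it as an exact operator identity we avoid separated supports and reducing matrices.

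Section \ref{SecInt} contains the proof of Lemma \ref{Int}, Section \ref{SecRiesz} that of Theorem \ref{Riesz}, and Section \ref{SecJN} that of Theorem \ref{JN}. The three sections are independent, and Section \ref{SecRiesz} is not needed for Theorems \ref{UB} and \ref{LB}.

\section{Intermediate bounds}\label{SecInt}

\begin{proof}[Proof of Lemma \ref{Int}]
For $r>0$ let
\[
\Phi=\begin{pmatrix}V^{1/p}&rV^{1/p}B\\0&U^{1/p}\end{pmatrix},\qquad
\Phi^{-1}=\begin{pmatrix}V^{-1/p}&-rBU^{-1/p}\\0&U^{-1/p}\end{pmatrix},\qquad W=(\Phi^*\Phi)^{p/2}.
\]
Multiplying out, for any scalar linear operator $S$,
\[
\Phi(x)\Phi(y)^{-1}=\begin{pmatrix}K_V&rK_B\\0&K_U\end{pmatrix},\qquad
\Phi S\Phi^{-1}=\begin{pmatrix}V^{1/p}SV^{-1/p}&rV^{1/p}[M_B,S]U^{-1/p}\\0&U^{1/p}SU^{-1/p}\end{pmatrix}.
\]
By polar decomposition, $\Phi(x)$ is a unitary matrix times $W^{1/p}(x)$. So the first matrix has norm $\|K_W(x,y)\|$, and the norm of the second on $L^p$ is the norm of $S$ on $L^p(W)$. The norm of a block matrix lies between that of any one block and the sum of the norms of the blocks. Writing $\|S\|_W$ for the norm on $L^p(W)$, and $\|[M_B,S]\|$ for the norm from $L^p(U)$ to $L^p(V)$, we get
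\begin{gather}
r\|B\|_{\BMOT}\le\Ap W^{1/p}\le\Ap U^{1/p}+\Ap V^{1/p}+r\|B\|_{\BMOT},\label{b1}\\
r\|[M_B,S]\|\le\|S\|_W\le\|S\|_U+\|S\|_V+r\|[M_B,S]\|.\label{b2}
\end{gather}

If $r\|B\|_{\BMOT}\le1$, then \eqref{b2}, \eqref{hyp} and \eqref{b1} give
\[
r\|[M_B,T]\|\le\phi\Big(\big(\Ap U^{1/p}+\Ap V^{1/p}+1\big)^p\Big).
\]
Taking the supremum over such $r$ proves the first bound. For the second, \eqref{b1}, \eqref{LBC} and \eqref{b2} give
\[
r\|B\|_{\BMOT}\le c_{2m}\max_j\big(\|T_j\|_U+\|T_j\|_V+r\|[M_B,T_j]\|\big).
\]
Since $\|T_j\|_U$ and $\|T_j\|_V$ are finite, we may divide by $r$ and let $r\to\infty$.
\end{proof}

\section{Lower bound for the Riesz transforms}\label{SecRiesz}

We normalize $R_\ell$ to have kernel $k_\ell(x-y)$, where $k_\ell(z)=z_\ell|z|^{-d-1}$, and we write $A_Qf=\one_Q\,m_Qf$.

\begin{lm}\label{Ident}
There are $\rho_1,\dots,\rho_d\in L^1(\Rd)$ with the following property. If $Q$ has side length $s$ and $f,g\in L^2(\Rd;\C^m)$ vanish off $Q$, then
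\[
\ip{A_Qf}{g}=\sum_{\ell=1}^d\int_{\Rd}\rho_\ell(\xi)\ip{R_\ell f_\xi}{g_\xi}\,d\xi,\qquad\text{where } h_\xi(x)=e^{-i\xi\cdot x/s}h(x).
\]
\end{lm}

\begin{proof}
Let $\psi_\ell(z)=z_\ell|z|^{d-1}\chi(z)$, where $\chi\in C_c^\infty$ equals $1$ on $[-1,1]^d$. The function $z_\ell|z|^{d-1}$ is homogeneous of degree $d$ and smooth off the origin, so the weak derivatives of $\psi_\ell$ up to order $d$ are bounded. Hence $(1+|\xi|)^d\widehat{\psi_\ell}\in L^2$, and $\widehat{\psi_\ell}\in L^1$ by Cauchy--Schwarz. Thus $\psi_\ell(z)=\int\rho_\ell(\xi)e^{i\xi\cdot z}d\xi$ with $\rho_\ell\in L^1$.

For distinct $x,y\in Q$ we have $\sum_\ell\psi_\ell\big(\frac{x-y}s\big)k_\ell(x-y)=|Q|^{-1}$. By Fubini's theorem, the truncations $R_\ell^\varepsilon$ to $|x-y|>\varepsilon$ therefore satisfy
\[
\frac1{|Q|}\iint_{|x-y|>\varepsilon}\ip{f(y)}{g(x)}_{\C^m}\,dy\,dx=\sum_\ell\int\rho_\ell(\xi)\ip{R^\varepsilon_\ell f_\xi}{g_\xi}\,d\xi .
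\]
They are uniformly bounded on $L^2$ and converge strongly to $R_\ell$, so dominated convergence lets us send $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Riesz}]
Let $E\subset Q$ be a measurable set on which $B$, $U^{\pm1}$ and $V^{\pm1}$ are bounded, and let $f,g$ be bounded and vanish off $E$. Apply Lemma \ref{Ident} to the pairs $(f,B^*g)$ and $(Bf,g)$ and subtract. This gives
\[
|\ip{[M_B,A_Q]f}g|=\Big|\sum_\ell\int\rho_\ell(\xi)\ip{[M_B,R_\ell]f_\xi}{g_\xi}\,d\xi\Big|
\le C_d\Gamma\|U^{1/p}f\|_{L^p}\|V^{-1/p}g\|_{L^{p'}}.
\]
In other words, the integral operator $S$ on $L^p(E;\C^m)$ with kernel $|Q|^{-1}K_B$ has norm at most $C_d\Gamma$.

The range of $S$ lies in $\{V^{1/p}(Ba+a'):a,a'\in\C^m\}$, so its dimension is at most $2m$. By Auerbach's lemma, it has a basis of unit vectors $h_i$ whose coordinate functionals have norm one. Composed with $S$, these functionals are represented by functions $g_i\in L^{p'}(E;\C^m)$ of norm at most $\|S\|$. Hence
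\[
K_B(x,y)=|Q|\sum_ih_i(x)g_i(y)^*\quad\text{a.e.\ on }E\times E.
\]
Each term contributes at most $\|h_i\|_{L^p}\|g_i\|_{L^{p'}}\le C_d\Gamma$ to $\NN_Q(\one_{E\times E}K_B)$ and to $\NN'_Q(\one_{E\times E}K_B)$. Letting $E$ increase to almost all of $Q$ proves the first claim.

For \eqref{LBC}, take $E$ on which $W^{\pm1}$ are bounded. Lemma \ref{Ident} itself bounds the operator on $L^p(E;\C^n)$ with kernel $|Q|^{-1}K_W$ by $C_d\max_\ell\|R_\ell\|_{L^p(W)\to L^p(W)}$. This operator has rank at most $n$, and we conclude as before.
\end{proof}

\section{The John--Nirenberg theorem}\label{SecJN}

Say that positive definite matrices $W_Q$, one for each cube, are \emph{$\kappa$-adapted} to $(W,p)$ if
\begin{equation}\label{adapt}
\|W^{1/p}W_Q^{-1}\|_{p,Q}\le\kappa\quad\text{and}\quad\|W_QW^{-1/p}\|_{p',Q}\le\kappa\qquad\text{for all }Q.
\end{equation}
H\"older's inequality forces $\kappa\ge1$. Taking adjoints shows that the matrices $W_Q^{-1}$ are then $\kappa$-adapted to $(W^{-p'/p},p')$. The first lemma is known (compare \cite[Lemma 2.2]{IKP}), and we include a proof.

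\begin{lm}\label{Avg}
If $W\in\mathrm A_p$ is $m\times m$, then the matrices $W_Q=m_QW^{1/p}$ are $\Ap W^{m/p}$-adapted to $(W,p)$.
\end{lm}

\begin{proof}
Put $a=\Ap W^{1/p}$. Since $K_W(x,\cdot)\in L^{p'}(Q)$ for some $x$, the positive definite matrix $Z=m_QW^{-1/p}$ is well defined. Averaging $K_W$ in $y$ gives $\|W^{1/p}Z\|_{p,Q}\le a$. Hence $W_Q$ is well defined too, and $\|W_QZ\|\le a$. Averaging $K_W$ in $x$ instead gives, by Minkowski's and H\"older's inequalities, $\|W_QW^{-1/p}\|_{p',Q}\le a$.

As $\log\det$ is concave on positive definite matrices,
\[
\log\det W_Q+\log\det Z\ge m_Q\log\det W^{1/p}+m_Q\log\det W^{-1/p}=0.
\]
So the singular values of $W_QZ$ are at most $a$ and have product at least $1$. It follows that $a\ge1$ and $\|(W_QZ)^{-1}\|\le a^{m-1}$. Finally $W^{1/p}W_Q^{-1}=W^{1/p}Z\,(W_QZ)^{-1}$, whence $\|W^{1/p}W_Q^{-1}\|_{p,Q}\le a^m$.
\end{proof}

The next lemma is the heart of the paper.

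\begin{lm}\label{Key}
Let $U_Q$ and $V_Q$ be $\kappa$-adapted to $(U,p)$ and $(V,p)$. Then
\[
\sup_Q\|V^{1/p}(B-m_QB)U_Q^{-1}\|_{p,Q}\le C_{d,m,p}\,\kappa^{2p+3}\sup_Q\|V_Q(B-m_QB)U_Q^{-1}\|_{1,Q}.
\]
\end{lm}

\begin{proof}
We may assume that the supremum on the right is $1$. Fix $e\in\C^m\setminus\{0\}$ and put
\[
b=Be,\qquad w=|U^{1/p}e|^p.
\]

\emph{The scalar weight.} If $E\subset Q$ and $|E|\ge|Q|/2$, then H\"older's inequality and \eqref{adapt} give
\[
\tfrac12|U_Qe|\le\frac1{|Q|}\int_E\|U_QU^{-1/p}\|\,|U^{1/p}e|\le\kappa\Big(\frac{w(E)}{|Q|}\Big)^{1/p}.
\]
Together with $|U^{1/p}e|\le\|U^{1/p}U_Q^{-1}\|\,|U_Qe|$ and \eqref{adapt}, this yields
\begin{equation}\label{scalar}
\kappa^{-p}w(Q)\le|Q|\,|U_Qe|^p\le(2\kappa)^pw(E).
\end{equation}
In particular $w(E)\ge\delta w(Q)$, where $\delta=(2\kappa^2)^{-p}$.

\emph{One decomposition.} On any cube $Q$, the function $\varphi=|V_Q(b-m_Qb)|$ has average at most $|U_Qe|$. Let $\ch(Q)$ be the family of maximal dyadic subcubes $P$ of $Q$ with $m_P\varphi>2|U_Qe|$. As usual, these cubes are disjoint, satisfy $m_P\varphi\le2^{d+1}|U_Qe|$, and cover at most half of $Q$, while $\varphi\le2|U_Qe|$ a.e.\ on the rest of $Q$. By the previous step,
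\begin{equation}\label{pack}
\sum_{P\in\ch(Q)}w(P)\le(1-\delta)w(Q).
\end{equation}
Define $g_Q$ by
\begin{equation}\label{CZ}
(b-m_Qb)\one_Q=g_Q+\sum_{P\in\ch(Q)}(b-m_Pb)\one_P.
\end{equation}
Then $g_Q$ equals $m_P(b-m_Qb)$ on each $P\in\ch(Q)$, equals $b-m_Qb$ on the rest of $Q$, and vanishes off $Q$. Therefore $|V_Qg_Q|\le2^{d+1}|U_Qe|$ a.e. Using \eqref{adapt} for $V$, and then \eqref{scalar} with $E=Q$, we find
\begin{equation}\label{good}
\int|V^{1/p}g_Q|^p\le\big(2^{d+1}|U_Qe|\big)^p\int_Q\|V^{1/p}V_Q^{-1}\|^p\le(2^{d+2}\kappa^2)^pw(Q).
\end{equation}

\emph{Iteration.} Given a cube $Q_0$, let $\mathcal S_0=\{Q_0\}$ and $\mathcal S_{k+1}=\bigcup_{Q\in\mathcal S_k}\ch(Q)$. The cubes of $\mathcal S_k$ are disjoint. Their union has Lebesgue measure at most $2^{-k}|Q_0|$ and, by \eqref{pack}, $w$-measure at most $(1-\delta)^kw(Q_0)$. After $k$ applications of \eqref{CZ} the remainder vanishes off this union, so
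\[
b-m_{Q_0}b=\sum_{k\ge0}\ \sum_{Q\in\mathcal S_k}g_Q\qquad\text{a.e.\ on }Q_0.
\]
For fixed $k$ the terms have disjoint supports. Minkowski's inequality in $k$ and \eqref{good} thus give
\[
\|V^{1/p}(b-m_{Q_0}b)\|_{L^p(Q_0)}\le2^{d+2}\kappa^2\sum_{k\ge0}(1-\delta)^{k/p}w(Q_0)^{1/p}
\le2^{d+2}\kappa^3\,\frac p\delta\,|Q_0|^{1/p}|U_{Q_0}e|,
\]
where the last step uses $1-(1-\delta)^{1/p}\ge\delta/p$ and \eqref{scalar}. Now take $e=U_{Q_0}^{-1}e_i$, with $e_1,\dots,e_m$ the standard basis, and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JN}]
By Lemma \ref{Avg}, the matrices $U_Q=m_QU^{1/p}$ and $V_Q=m_QV^{1/p}$ are $\kappa$-adapted. For the first inequality, write
\[
V_Q\big(B(x)-m_QB\big)U_Q^{-1}=\fint_Q\big[V_QV^{-1/p}(x)\big]K_B(x,y)\big[U^{1/p}(y)U_Q^{-1}\big]\,dy.
\]
H\"older's inequality in $y$ and then in $x$ bounds the $\|\cdot\|_{1,Q}$ norm of the left side by $\kappa^2\NN_Q(K_B)$.

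For the second inequality, split
\begin{align*}
K_B(x,y)={}&\big[V^{1/p}(x)(B(x)-m_QB)U_Q^{-1}\big]\big[U_QU^{-1/p}(y)\big]\\
&-\big[V^{1/p}(x)V_Q^{-1}\big]\big[V_Q(B(y)-m_QB)U^{-1/p}(y)\big].
\end{align*}
By \eqref{adapt}, and after taking an adjoint in the last factor,
\[
\NN_Q(K_B)\le\kappa\|V^{1/p}(B-m_QB)U_Q^{-1}\|_{p,Q}+\kappa\|U^{-1/p}(B^*-m_QB^*)V_Q\|_{p',Q}.
\]
Lemma \ref{Key} bounds the first norm by $C\kappa^{2p+3}\|B\|_{\BMO}$. For the second, apply the same lemma with
\[
(p,\,B,\,U,\,V,\,U_Q,\,V_Q)\quad\text{replaced by}\quad(p',\,B^*,\,V^{-p'/p},\,U^{-p'/p},\,V_Q^{-1},\,U_Q^{-1}).
\]
The new matrices are $\kappa$-adapted, as noted after \eqref{adapt}. The supremum on the right of the lemma is unchanged, since $U_Q^{-1}(B^*-m_QB^*)V_Q$ is the adjoint of $V_Q(B-m_QB)U_Q^{-1}$. So the second norm is at most $C\kappa^{2p'+3}\|B\|_{\BMO}$.
\end{proof}

Together with Lemma \ref{Int}, this completes the proofs of Theorems \ref{UB} and \ref{LB}.

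\begin{rem*}
Any proof of Theorem \ref{UB} must contain an estimate like Lemma \ref{Key}. Indeed, by H\"older's inequality the averaging operators $A_Q$ satisfy \eqref{hyp} with $\phi(t)=t^{1/p}$, and $[M_B,A_Q](\one_Qe)=\one_Q(B-m_QB)e$. Theorem \ref{UB} for these operators therefore gives back the lemma, up to the value of the constant. For $U=V=1$ this is the classical equivalence of the $L^1$ and $L^p$ forms of the BMO norm.
\end{rem*}

\end{document}
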